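# Exactly Pure Three-Body Interactions between Microwave-Dressed Polar Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the two fields used for double microwave shielding can remove the pair potential of polar molecules entirely while leaving a three-body interaction. Under two algebraic conditions on the fields, two molecules in the middle dressed state occupy an exact dark state of the rotating-wave Hamiltonian. Its energy is independent of distance and orientation, to all orders in the dipolar coupling. The three-body interaction in planar arrays is obtained in closed form and can have either sign. A second family of settings retains a repulsive barrier, with an in-plane pair potential that falls as $R^{-9}$ and a repulsive three-body interaction that falls as $R^{-6}$. Neither regime is accessible in the top dressed state.

---

Polar molecules combine long lifetimes with strong, controllable interactions, which makes them attractive for quantum simulation [1]. Microwave shielding protects them from collisional loss [2,3]. A second microwave field can compensate the first-order dipolar interaction [4], a technique that led to molecular Bose–Einstein condensation [5]. These gases are usually described by effective pair potentials in the top dressed state [4,6,7].

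Dressing also generates nonadditive forces. Büchler, Micheli, and Zoller proposed using them to build Hubbard models dominated by three-body terms [8], which support unusual solids and supersolids [9,10]. Prieschl *et al.* found large nonadditive effects in single-field shielding [11]. Yang and Karman showed that double shielding gives tunable three-body interactions comparable to the pair interaction [12]. To make the three-body term dominant, they balance the $R^{-3}$ and $R^{-6}$ pair terms at the lattice spacing, which leaves pair interactions at all other distances.

Related cancellations are known in other systems. For Rydberg atoms, Sevinçli and Pohl used four fields to cancel the $R^{-3}$ and $R^{-6}$ tails while keeping a three-body term [13]. There the pair interaction returns where perturbation theory fails. Other Rydberg schemes also cancel leading orders [14,15], and Petrov showed how to switch off the low-energy two-body coupling of bosons in favor of a three-body one [16].

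In this Letter, we show that the whole pair potential can be made to vanish, at every distance and orientation and to all orders, using only the two fields of Ref. [12]. A three-body interaction survives and becomes the leading term of the many-body expansion. We also find settings that keep a shielding barrier while the ratio of three-body to pair interaction grows without bound with the lattice spacing. All results are analytic.

We consider molecules at fixed positions, with ground state $|g\rangle$ and $J=1$ states $|\sigma\rangle,|\pi\rangle,|\bar\sigma\rangle$ of projection $+1,0,-1$ on $\hat z$. As in Ref. [12], hyperfine structure is omitted. In the rotating-wave approximation and atomic units,

$$
\hat h(t)=\omega_0\sum_p|p\rangle\langle p|+\sum_{\nu=\sigma,\pi}\frac{\Omega_\nu}{2}\left(e^{-i\omega_\nu t}|\nu\rangle\langle g|+\text{H.c.}\right),\tag{1}
$$

$$
\hat V=v\sum_{pq}T_{pq}\big(|p,g\rangle\langle g,q|+|g,p\rangle\langle q,g|\big),\qquad v=\frac{d^2}{3R^3}.\tag{2}
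$$

Here $p,q$ run over the $J=1$ states, $d$ is the dipole moment, and $T=1-3\hat R\hat R$. The detunings are $\Delta_\nu=\omega_\nu-\omega_0$, and the signs of $\Omega_\nu$ are phase conventions. We write $|g;f\rangle=|g\rangle|f\rangle+|f\rangle|g\rangle$, so that $\hat V|g;f\rangle=v|g;Tf\rangle$.

The three dressed states that contain $|g\rangle$ have the form

$$
|\psi(t)\rangle=e^{-iEt}\Big(|g\rangle+\sum_\nu s_\nu e^{-i\omega_\nu t}|\nu\rangle\Big),\tag{3}
$$

with $\epsilon_\nu=E+\Delta_\nu$, $\Omega_\nu=2\epsilon_\nu s_\nu$, and $E=\sum_\nu\epsilon_\nu s_\nu^2$. Any nonzero real $\epsilon_\nu$ and $s_\nu$ can be realized. The top state has $\epsilon_\sigma,\epsilon_\pi>0$, and the middle state has $\epsilon_\sigma\epsilon_\pi<0$. The first-order pair potential is proportional to $s_\sigma^2T_{\sigma\sigma}+s_\pi^2T_{\pi\pi}$. Since $T_{\pi\pi}=-2T_{\sigma\sigma}$, it is compensated when $s_\pi=s$ and $s_\sigma=\sqrt2s$. The squared norm of $|\psi\rangle$ is then $Z=1+3s^2$.

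The top state cannot support a pure three-body interaction. In the $xy$ plane its pair potential $U$ is a convex function of $v$ and vanishes at no more than one distance. Moreover, for three molecules on the corners of a plaquette of side $a$, the three-body interaction $W$ obeys

$$
|W|<10.2\,\max\big\{|U(a)|,\,|U(\sqrt2a)|\big\}\tag{4}
$$

through second order, for every microwave setting. With $U(a)=0$, as in Ref. [12], the bound tightens to $|W|<7.5\,|U(\sqrt2a)|$. These statements are proved in Appendix B.

We therefore turn to the middle state and choose

$$
\Omega_\sigma^2=2\Omega_\pi^2,\qquad \Delta_\pi^2-\Delta_\sigma^2=\Omega_\pi^2.\tag{5}
$$

Then $E=-(\Delta_\sigma+\Delta_\pi)/2$ solves Eq. (3), with $\epsilon_\pi=-\epsilon_\sigma=\epsilon\equiv(\Delta_\pi-\Delta_\sigma)/2$ and $s=\Omega_\pi/2\epsilon$. The state is compensated. In addition, $2E+\omega_\sigma+\omega_\pi=2\omega_0$, so one photon from each field resonantly excites both molecules.

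Our main result is that, under Eq. (5), the two-molecule Schrödinger equation has the exact solution

$$
|\Psi(t)\rangle=|\psi(t)\rangle|\psi(t)\rangle+e^{-2i\omega_0t}|X\rangle,\qquad |X\rangle=\sum_{pq}X_{pq}|p,q\rangle,\tag{6}
$$

for every $\mathbf R$. The matrix $X$ is symmetric, with

$$
X_{p\pi}=-\frac{\sqrt2\,v}{\epsilon}T_{p\sigma},\qquad X_{p\sigma}=\frac{v}{\sqrt2\,\epsilon}T_{p\pi},\qquad X_{\bar\sigma\bar\sigma}=0.\tag{7}
$$

The element $X_{\sigma\pi}=X_{\pi\sigma}$ is specified twice, and the two values agree because $T_{\pi\pi}=-2T_{\sigma\sigma}$.

To verify Eq. (6), note that its first term solves the equation without $\hat V$. The second term solves it without $\hat V$ and without the fields. Also $\hat V|X\rangle=0$, because exchange requires a molecule in $|g\rangle$. The only remaining terms are $\hat V|\psi\psi\rangle$ and the action of the fields on $|X\rangle$. The latter is

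$$
e^{-2i\omega_0t}\sum_{\nu,p}\epsilon_\nu s_\nu e^{i\omega_\nu t}X_{p\nu}|g;p\rangle
=-v\,e^{-2iEt}\sum_{\nu,p}s_\nu e^{-i\omega_\nu t}T_{p\nu}|g;p\rangle
=-\hat V|\psi\psi\rangle .\tag{8}
$$

In the first equality, the $\pi$ term on the left gives the $\sigma$ term on the right, and conversely. The two remaining terms cancel, which completes the proof.

The state $|\Psi\rangle$ tends to $|\psi\psi\rangle$ as $R\to\infty$ and has quasienergy $2E$ everywhere. Hence **$U(\mathbf R)=0$ for all distances and orientations**. In the $xy$ plane, no other exchange-symmetric level crosses it at any finite distance (Appendix C).

Physically, stimulated emission from the doubly excited component cancels the amplitude generated by the dipolar field. The construction draws on the dipole-induced two-photon resonance of Varada and Agarwal [17], and is related to Förster zeros [18] and two-atom dark states [19]. Here the dark state connects to two identically dressed particles and requires no particular geometry.

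A third molecule spoils the cancellation, because it can exchange an excitation with either member of $|X\rangle$. For any compensated dressed state in the $xy$ plane, the second-order cross terms of Refs. [8,12] sum to

$$
W^{(2)}=\frac{s^2}{Z^3}\sum_j v_{ij}v_{jk}\left(\frac{2}{\epsilon_\pi}+\frac{1+9\cos2\phi_j}{\epsilon_\sigma}\right),\tag{9}
$$

where $j$ runs over the vertices of the triangle and $\phi_j$ is the interior angle (Appendix A). Under Eq. (5), the entire interaction energy of three molecules is therefore

$$
W=\frac{s^2}{Z^3\epsilon}\sum_j v_{ij}v_{jk}\,(1-9\cos2\phi_j)+O(v^3/\epsilon^2).\tag{10}
$$

Reversing both detunings preserves Eq. (5) and reverses the sign of the leading term.

A convenient choice is $s=1$, for which $\Delta_\sigma=0$ and $|\Delta_\pi|=|\Omega_\pi|$. The level $|\psi\cdots\psi\rangle$ is then nondegenerate for every finite planar cluster, so the perturbation series converges at large spacing. Linking $n$ molecules takes at least $n-1$ couplings, so four-body and higher terms are smaller by powers of $v/\epsilon$. In units of $v(a)^2/64\epsilon$, Eq. (10) gives $10+1/\sqrt2$ for three corners of a plaquette and $-10$ for three consecutive sites in a row.

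Because $U$ vanishes exactly, the molecules may also be brought close together. To all orders in $x=v_{12}/\epsilon$, and to first order in the couplings to a distant third molecule,

$$
W\simeq\frac{s^2x}{Z\,(Z^2+4s^2x+10x^2)}\sum_{j=1,2}v_{j3}\,(1-9\cos2\phi_j).\tag{11}
$$

For $s=1$, $x=\sqrt{8/5}$, and $\phi_1\approx\phi_2\approx\pi/2$, this is $0.17\,v_{13}$. The three-body energy thus reaches a sizable fraction of the bare dipolar coupling, although none of the three pairs has any interaction energy in isolation.

A vanishing pair potential provides no shielding, so Eq. (5) is best suited to pinned molecules or spin-polarized fermions in a lattice. A barrier can be restored in two ways.

The first is to set $\epsilon_\pi=\epsilon-\eta$ at fixed $\epsilon_\sigma$ and $s$. In the plane, with $x=v/\epsilon$,

$$
U(R)=\eta\,\frac{10x^2}{Z^2+4s^2x+10x^2}+O(\eta^2).\tag{12}
$$

This is a soft core of height $\eta$, whose tail is smaller than $W$ by a factor of order $\eta/\epsilon$. For small $\eta$, the exact in-plane potential has the sign of $\eta$ at every distance (Appendix C). A single parameter therefore takes the whole potential from repulsive to attractive, while changing $W$ only slightly.

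The second way gives a much higher barrier. We keep compensation and choose $\epsilon_\pi=\epsilon>0$ and $\epsilon_\sigma=-r\epsilon$, with

$$
s^2=\frac{2(r-1)(r-5)}{(2r-1)(11-r)},\qquad 5<r<11.\tag{13}
$$

On this shielded branch, the $R^{-3}$ and $R^{-6}$ terms both vanish in the plane, leaving

$$
U(R)=\frac{4s^2v^3}{Z^2M_u^2}+O(v^4),\qquad M_u=\frac{3r(r+1)\,\epsilon}{(2r-1)(11-r)}.\tag{14}
$$

Appendix D shows that the exact in-plane potential is positive at every distance and tends to $\min\{2|E|,(r-1)\epsilon\}$ at short range. For $r$ near 5, and at $r=21/4$ in particular, the $R^{-6}$ term is repulsive in every out-of-plane direction.

The bracket in Eq. (9) is now at least $(2-10/r)/\epsilon>0$. The leading three-body interaction is thus repulsive for every planar triangle, and $W/U$ grows as $a^3$. At $r=21/4$, the plaquette configuration has $W/U(a)\simeq3.5\,\epsilon/v(a)$, with no ceiling like Eq. (4).

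Table I evaluates both regimes for the parameters of Ref. [12]: KAg with $d=8.5$ D [20], $a=532$ nm, and $(\Omega_\sigma^2+\Omega_\pi^2)^{1/2}=2\pi\times1$ MHz. These give $v(a)=2\pi\times24.1$ kHz. The values of $W$ lie below the largest coefficients reported in Ref. [12]; the gain is the removal of the pair interaction.

**Table I.** Settings and adiabatic potentials, in units of $2\pi\times$kHz. The value of $W$ refers to three corners of a plaquette. Nonzero potentials at spacing $a$ are given to leading order.

| | Dark state, $s=1$ | Shielded branch, $r=21/4$ |
|---|---|---|
| $\lvert\Omega_\sigma\rvert,\ \lvert\Omega_\pi\rvert$ | 816, 577 | 991, 133 |
| $\Delta_\sigma,\ \Delta_\pi$ | 0, 577 | −1651, 463 |
| $W$ | 0.34 | 0.23 |
| $U(a)$ | exactly 0 | 0.005 |
| In-plane $U$ at short range | exactly 0 | 250 |

The middle state connects adiabatically to $|g\rangle$ if the fields are turned on with detunings of opposite sign. No level crossing occurs, since $E$ stays strictly between $-\Delta_\pi$ and $-\Delta_\sigma$.

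The exact cancellation concerns the adiabatic potential of Eqs. (1) and (2), and several corrections lie outside it:

- The rotational van der Waals interaction is of order $d^4/6B_{\rm rot}a^6$, about 0.4 Hz for KAg with $B_{\rm rot}=2$ GHz [20].
- Molecular motion adds a small geometric vector potential and a diagonal correction proportional to $R^{-8}$. For the dark state of Table I, the latter is about 15 Hz at $R=a$. Canceling it there with $\eta$ leaves about 1 Hz at $\sqrt2a$.
- Polarization errors and a splitting between $|\sigma\rangle$ and $|\bar\sigma\rangle$ reintroduce pair terms. In the plane, a shift of $|\pi\rangle$ is simply absorbed into $\Delta_\pi$.

We have not calculated collisional loss rates or the lifetime of extended arrays, which will depend on high-order near-resonances. The three-body formulas apply only to planar arrays, since outside the plane $|\psi\psi\psi\rangle$ can couple to the degenerate states with two molecules in $|\bar\sigma\rangle$.

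In conclusion, double microwave dressing admits an exact pair dark state whose potential vanishes throughout space, while a three-body interaction of either sign remains. A second branch of the same dressed state combines a repulsive barrier with an $R^{-9}$ pair tail and a dominant repulsive three-body force. Both regimes escape the bound that holds in the top dressed state. They offer a route to the three-body lattice models of Refs. [8–10] with the fields already used for shielding.

## Appendix A: Dressed States and the Three-Body Potential

For an intermolecular axis with polar angles $(\theta,\varphi)$,

$$
T_{\pi\pi}=-2T_{\sigma\sigma}=-2T_{\bar\sigma\bar\sigma}=1-3\cos^2\theta,\qquad
T_{\bar\sigma\sigma}=\tfrac32\sin^2\theta\,e^{2i\varphi},
$$
$$
|T_{\pi\sigma}|^2=|T_{\pi\bar\sigma}|^2=\tfrac92\sin^2\theta\cos^2\theta.\tag{S1}
$$

We use a frame in which $|\sigma\rangle$ and $|\bar\sigma\rangle$ rotate at $\omega_\sigma$, and $|\pi\rangle$ rotates at $\omega_\pi$. The only time dependence is then in the couplings $T_{\pi\sigma}$ and $T_{\pi\bar\sigma}$, which oscillate at $\delta=\omega_\pi-\omega_\sigma=\epsilon_\pi-\epsilon_\sigma$. They vanish in the $xy$ plane, where the Hamiltonian is static for any number of molecules.

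In this frame, Eq. (3) gives

$$
\hat K\equiv E-\hat h=\sum_\nu\epsilon_\nu|\chi_\nu\rangle\langle\chi_\nu|+\epsilon_\sigma|\bar\sigma\rangle\langle\bar\sigma|,\qquad |\chi_\nu\rangle=|\nu\rangle-s_\nu|g\rangle.\tag{S2}
$$

Let $|f\rangle=\sum_pf_p|p\rangle$ be orthogonal to $|\psi\rangle$, and set $\epsilon_{\bar\sigma}=\epsilon_\sigma$. Then $\hat K\sum_p(f_p/\epsilon_p)|p\rangle=|f\rangle$. Between two such vectors, the reduced resolvent is therefore

$$
\langle f'|\hat K^{-1}|f\rangle=\sum_p f_p'^*f_p/\epsilon_p.\tag{S3}
$$

At compensation in the plane, $\hat V|\psi\psi\rangle=v|g;f\rangle$, with

$$
|f\rangle=s\Big(|\pi\rangle-\tfrac{1}{\sqrt2}|\sigma\rangle+\tfrac{3}{\sqrt2}e^{2i\varphi}|\bar\sigma\rangle\Big)\perp|\psi\rangle.\tag{S4}
$$

Normalize the initial state and project molecule $i$ onto $|\psi\rangle/\sqrt Z$. This leaves the vector $v_{ij}|f_{ij}\rangle/Z^{3/2}$ on molecule $j$. The second-order cross term with shared molecule $j$ is thus

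$$
2v_{ij}v_{jk}Z^{-3}\,\mathrm{Re}\langle f_{jk}|\hat K^{-1}|f_{ij}\rangle .
$$

Inserting Eqs. (S3) and (S4) gives Eq. (9). In the notation of Ref. [12], the result is $w_0=4s^2d^4(2/\epsilon_\pi+1/\epsilon_\sigma)/9Z^3$ and $w_2=8s^2d^4/3Z^3\epsilon_\sigma$.

The expansion requires a nondegenerate initial level. By Eq. (S2), $\hat K$ has eigenvalues $0$ and $\epsilon_\sigma$, and two others with sum $\sum_\nu\epsilon_\nu(1+s_\nu^2)$ and product $Z\epsilon_\sigma\epsilon_\pi$.

For the dark state at $s=1$, the other three dressed levels therefore lie at $\epsilon$ and $\epsilon(1\pm\sqrt{17})/2$ relative to $E$. A sum of these energies can vanish only if the two irrational ones occur equally often. The sum is then a positive integer times $\epsilon$. Hence no planar cluster has a degeneracy.

On the shielded branch at $r=21/4$, the levels lie at $-1.04\epsilon$, $5.25\epsilon$, and $5.66\epsilon$. No degeneracy occurs for two or three molecules.

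## Appendix B: Bounds for the Top Dressed State

In the top state, $\hat K\ge0$ with kernel $|\psi\rangle$. The in-plane pair potential is the largest eigenvalue of $-\hat K_1-\hat K_2+\hat V$. It is therefore convex in $v$, and it vanishes at $v=0$. Two further zeros would force it to vanish on a whole interval starting at $v=0$. This is impossible because its second-order coefficient is strictly positive: $\hat V|\psi\psi\rangle$ is nonzero and has no $|gg\rangle$ component, so it is not proportional to $|\psi\psi\rangle$.

Now write $U=C_3/R^3+C_6/R^6$ through second order, without assuming compensation. The part of $\hat V$ acting on the normalized initial state that changes only molecule $j$ has the form $(|e_0\rangle+e^{2i\varphi}|e_2\rangle)/R^3$. Here $|e_2\rangle\propto|\bar\sigma\rangle$, and $|e_0\rangle$ is orthogonal to $|\bar\sigma\rangle$ and $|\psi\rangle$.

Define $\alpha_m=\langle e_m|\hat K^{-1}|e_m\rangle\ge0$. Intermediate states in which both molecules change also contribute positively to $C_6$, so

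$$
C_6\ge2(\alpha_0+\alpha_2),\qquad W=2\sum_j\frac{\alpha_0+\alpha_2\cos2\phi_j}{R_{ij}^3R_{jk}^3}.\tag{S5}
$$

For three corners of a plaquette, $Wa^6=(2+\sqrt2)\alpha_0-2\alpha_2$. Hence $|W|\le(1+2^{-1/2})C_6/a^6$. For any $C_3$,

$$
U(a)-2^{3/2}U(\sqrt2a)=(1-2^{-3/2})\,C_6/a^6.\tag{S6}
$$

Combining these gives Eq. (4), since $(1+2^{-1/2})(1+2^{3/2})/(1-2^{-3/2})=10.11$. If $U(a)=0$, the factor $1+2^{3/2}$ is replaced by $2^{3/2}$, which gives $7.47$.

## Appendix C: Properties of the Pair Dark State

With $x=v/\epsilon$, Eqs. (7) and (S1) give

$$
\langle X|X\rangle=x^2\Lambda,\qquad \Lambda=10-\tfrac{33}{4}\cos^2\theta+\tfrac94\cos^4\theta\ge4,
$$
$$
\mathcal N\equiv\langle\Psi|\Psi\rangle=Z^2+4s^2xT_{\pi\pi}+x^2\Lambda.\tag{S7}
$$

In the plane, $|X\rangle=-\sqrt2x\,(|\pi\rangle|T\sigma\rangle+|T\sigma\rangle|\pi\rangle)$.

*Absence of crossings.* Let

$$
|\Phi\rangle=\alpha|gg\rangle+|g;\beta\rangle+\sum_{pq}Y_{pq}|p,q\rangle
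$$

be an exchange-symmetric null vector of $-\hat K_1-\hat K_2+\hat V$ in the plane. The states $|\pi,\sigma\rangle$ and $|\pi,\bar\sigma\rangle$ have zero diagonal energy. Their equations read $\Omega_\pi\beta_\sigma+\Omega_\sigma\beta_\pi=0$ and $\beta_{\bar\sigma}=0$. Thus $\beta\propto\sum_\nu s_\nu|\nu\rangle$, and subtracting a multiple of $|\Psi\rangle$ makes $\beta=0$.

The state $|gg\rangle$ and the other doubly excited states have nonzero diagonal energies and couple only to $\beta$. Their amplitudes therefore vanish. The equations for $|g;\sigma\rangle$ and $|g;\bar\sigma\rangle$ then give $Y_{\pi\sigma}=Y_{\pi\bar\sigma}=0$. The dark level is thus simple for every finite $v$.

Outside the plane, thresholds must be compared modulo $\delta=2\epsilon$. At $s=1$, the levels in Appendix A show that only $|\bar\sigma\bar\sigma\rangle$ is degenerate with $|\psi\psi\rangle$. This state is independent of $\mathbf R$ and is annihilated by both $\hat V$ and the fields, so it is never populated in a two-body collision.

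*Third order.* For three molecules in the plane, the first-order wave function is

$$
|\Psi_1\rangle=\sum_{i<j}|X_{ij}\rangle|\psi_k\rangle .
$$

Its overlap with $|\psi\psi\psi\rangle$, divided by $Z^3$, is $\gamma=2s^2\sum_{i<j}v_{ij}/Z^2\epsilon$. The first-order energy vanishes, so

$$
W^{(3)}=\langle\Psi_1|\hat V_{\rm tot}|\Psi_1\rangle/Z^3-2\gamma W^{(2)}.
$$

Since $\hat V$ changes $J$ on both molecules it acts on, only terms containing three different bonds survive. They are of the form

$$
\langle X_{12}\psi_3|\hat V_{23}|X_{13}\psi_2\rangle=\frac{2v_{12}v_{23}v_{31}}{\epsilon^2}\langle\sigma|T^{(12)}(T^{(23)}+1)T^{(13)}|\sigma\rangle .
$$

The real part of the last matrix element is $[1+9(\cos2\phi_1-\cos2\phi_2-\cos2\phi_3)]/8$. Summing the six terms gives

$$
W^{(3)}=\frac{v_{12}v_{23}v_{31}}{2Z^3\epsilon^2}\sum_j(1-9\cos2\phi_j)-\frac{4s^2(v_{12}+v_{23}+v_{31})}{Z^2\epsilon}\,W^{(2)}.\tag{S8}
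$$

For the plaquette configuration at $s=1$, $W^{(3)}/W^{(2)}=-0.39\,v(a)/\epsilon$. This is $-3\%$ for Table I.

*One strong bond.* Take $|\Psi_{12}\rangle|\psi_3\rangle$, of squared norm $Z\mathcal N$, as the unperturbed state, and $\hat V_{13}+\hat V_{23}$ as the perturbation. The expectation value in $|\psi\psi\psi\rangle$ vanishes by compensation. That in $|X_{12}\psi_3\rangle$ vanishes because molecules 1 and 2 are excited on both sides. The cross terms are

$$
2\,\mathrm{Re}\langle\psi\psi\psi|\hat V_{j3}|X_{12}\psi_3\rangle=s^2x\,v_{j3}(1-9\cos2\phi_j),
$$

which gives Eq. (11).

This requires a simple unperturbed level. The level is simple when the derivative of the characteristic polynomial is nonzero there. That derivative is a polynomial in $v_{12}$ and, at $s=1$, is nonzero at $v_{12}=0$. Degeneracy can therefore occur at only finitely many values of $v_{12}$.

*Soft core.* By Eq. (S2), setting $\epsilon_\pi=\epsilon-\eta$ adds $\eta\hat Q$ to the in-plane pair Hamiltonian measured from threshold, where

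$$
\hat Q=\sum_{i=1,2}|\chi_\pi\rangle\langle\chi_\pi|_i\ge0.
$$

Since $\hat Q|\psi\psi\rangle=0$ and $\langle X|\hat Q|X\rangle=\langle X|X\rangle$, first-order perturbation theory gives Eq. (12).

Every ordered eigenvalue is nondecreasing in $\eta$, by the min–max principle. At $\eta=0$, the dark level is simple and has positive slope at each $R$, and its position in the ordered spectrum is independent of $R$. Hence $U(R)$ has the sign of $\eta$ at all distances, provided no other threshold crosses that of $|\psi\psi\rangle$. At $s=1$, the nearest threshold is $0.56|\epsilon|$ away and $\|\hat Q\|=4$, so $|\eta|<0.14|\epsilon|$ suffices.

*Diagonal correction.* For molecular mass $m$, the diagonal correction is at most $\|\nabla X\|^2/mZ^2$ to leading order in $x$. In the plane, the radial, azimuthal, and polar derivatives in Eq. (7) contribute $90$, $36$, and $63/4$ times $x^2/R^2$, respectively. The correction is thus below $142\,x^2/mZ^2R^2$, which gives the estimate in the main text.

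## Appendix D: Pair Potential on the Shielded Branch

The interaction acts only on singly excited states. We therefore eliminate $|gg\rangle$ and the doubly excited states from $\hat K_1+\hat K_2+\omega$ in the symmetric sector. The result is a matrix $M(\omega)$ in the basis $|g;p\rangle/\sqrt2$. With $\lambda_\nu=\Omega_\nu/2$, and with $\nu'$ denoting the other field, its nonzero elements are

$$
M_{\nu\nu}=E+\epsilon_\nu+\omega-\frac{2\lambda_\nu^2}{2E+\omega}-\frac{2\lambda_\nu^2}{2\epsilon_\nu+\omega}-\frac{\lambda_{\nu'}^2}{\epsilon_\sigma+\epsilon_\pi+\omega},
$$
$$
M_{\pi\sigma}=M_{\sigma\pi}=-\lambda_\pi\lambda_\sigma\left(\frac{2}{2E+\omega}+\frac{1}{\epsilon_\sigma+\epsilon_\pi+\omega}\right),
$$
$$
M_{\bar\sigma\bar\sigma}=E+\epsilon_\sigma+\omega-\frac{\lambda_\sigma^2}{2\epsilon_\sigma+\omega}-\frac{\lambda_\pi^2}{\epsilon_\sigma+\epsilon_\pi+\omega}.\tag{S9}
$$

Take compensation with $\epsilon_\pi=\epsilon$, $\epsilon_\sigma=-r\epsilon$, and $r>1$, so that $E=-(2r-1)s^2\epsilon$. Define

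$$
|b\rangle=(|\pi\rangle+\sqrt2|\sigma\rangle)/\sqrt3,\qquad |u\rangle=(\sqrt2|\pi\rangle-|\sigma\rangle)/\sqrt3 .
$$

In the basis $(b,u,\bar\sigma)$, Eq. (S9) gives $M(0)=\mathrm{diag}(0,M_u,M_{\bar\sigma})$, with

$$
M_u=3r\epsilon\left(\frac{1}{2r-1}+\frac{s^2}{r-1}\right),\qquad
M_{\bar\sigma}=-r\epsilon\left(1+\frac{(r-2)s^2}{r-1}\right).\tag{S10}
$$

For a pair in the plane we may set $\varphi=0$. In the same basis,

$$
T=\begin{pmatrix}0&1/\sqrt2&\sqrt{3/2}\\ 1/\sqrt2&1/2&-\sqrt3/2\\ \sqrt{3/2}&-\sqrt3/2&-1/2\end{pmatrix},\qquad |f\rangle=\sqrt3\,s\,T|b\rangle.\tag{S11}
$$

*Long range.* The singly excited part of the first-order wave function is $v|g;\beta\rangle$, where $M(0)\beta=f$. Hence

$$
U^{(2)}=\frac{2v^2}{Z^2}\langle f|\beta\rangle=\frac{3s^2v^2}{Z^2}\left(\frac1{M_u}+\frac{3}{M_{\bar\sigma}}\right).\tag{S12}
$$

This tends to zero as $r\to1$, in agreement with the dark state. It also vanishes when $M_{\bar\sigma}=-3M_u$. By Eq. (S10), that condition is Eq. (13), and $M_u$ then takes the value in Eq. (14).

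On this branch, $|\beta\rangle=\sqrt{3/2}\,(s/M_u)(|u\rangle-|\bar\sigma\rangle/\sqrt3)$. Since the first two orders vanish,

$$
U^{(3)}=\frac{2v^3}{Z^2}\langle\beta|T|\beta\rangle=\frac{4s^2v^3}{Z^2M_u^2},
$$

which is Eq. (14).

*Positivity at all distances.* The pair Hamiltonian has an eigenvalue at threshold exactly when $M(0)-vT$ is singular. From Eq. (S11),

$$
\det[M(0)-vT]=2v^3-\tfrac12v^2\,(M_{\bar\sigma}+3M_u).\tag{S13}
$$

On the branch this equals $2v^3$, so no level lies at threshold for any $v>0$. The threshold level is simple at $v=0$ and becomes positive for small $v$. It therefore remains the lowest positive level for all $v$.

As $v\to\infty$, the singly excited levels diverge because $T$ is invertible. The others tend to their diagonal energies $2|E|$, $-2\epsilon$, $(r-1)\epsilon$, and $2r\epsilon$. Hence $U\to\min\{2|E|,(r-1)\epsilon\}$.

*Out-of-plane directions.* The couplings $T_{\pi\sigma}$ and $T_{\pi\bar\sigma}$ add three sideband terms to the second-order energy. The $\sigma$ dipole drives $|g;\pi\rangle$ at $\omega=-\delta$. The $\pi$ dipole drives $|g;\sigma\rangle$ and $|g;\bar\sigma\rangle$ at $\omega=+\delta$. With $c=\cos^2\theta$,

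$$
U^{(2)}=\frac{s^2v^2}{Z^2}\left[\frac{3(1-3c)^2}{M_u}+\frac{9(1-c)^2}{M_{\bar\sigma}}+9c(1-c)\,\Sigma\right],
$$
$$
\Sigma=2[M^{-1}(-\delta)]_{\pi\pi}+[M^{-1}(\delta)]_{\sigma\sigma}+[M^{-1}(\delta)]_{\bar\sigma\bar\sigma}.\tag{S14}
$$

On the branch this reduces to

$$
U^{(2)}=\frac{3s^2v^2c}{Z^2}\left[\frac{4c}{M_u}+(1-c)\left(3\Sigma-\frac{4}{M_u}\right)\right].\tag{S15}
$$

It is positive in every out-of-plane direction if $3\Sigma>4/M_u$.

As $r\to5$, we have $s\to0$, $\epsilon\Sigma\to8/5$, and $\epsilon/M_u\to3/5$. The inequality therefore holds near $r=5$, by continuity.

At $r=21/4$, we have $s^2=17/437$, $E=-17\epsilon/46$, and $\delta=25\epsilon/4$. Substitution into Eq. (S9) gives

$$
\epsilon\Sigma=-0.371+1.203+0.896=1.728,\qquad \epsilon/M_u=0.555 .
$$

The inequality thus holds for the shielded setting of Table I.
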